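\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rt}{\mathrm{t}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Gam}{\mathrm{Gamma}}
\newcommand{\Bet}{\mathrm{Beta}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{\bf A short proof of the line-breaking construction\\ of the stable trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldschmidt and Haas showed that the $\alpha$-stable tree can be grown from segments whose lengths are governed by a Mittag-Leffler Markov chain. We give a short proof of their theorem, for both versions of their algorithm and all $\alpha\in(1,2]$. When multiplied by a power of an independent Gamma variable, the chain becomes a random walk biased by the product of its positions. This bias cancels the normalizing factors of all the gluing steps at once, and leaves the law of a Galton--Watson tree with exponential edge-lengths.
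\end{abstract}

\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

\section*{Introduction}

The stable trees $\cT_\alpha$, $\alpha\in(1,2]$, are random compact rooted $\R$-trees which go back to Le Gall and Le Jan \cite{LGLJ} and Duquesne and Le Gall \cite{DLG02,DLG05}. They describe large critical Galton--Watson trees whose offspring law is attracted to a stable law \cite{Ald3,Duq}, and $\cT_2$ is a multiple of Aldous' Brownian tree. As in \cite{GH}, we take $\cT_\alpha$ to be the tree of mass one with branching mechanism $\lambda\mapsto\lambda^\alpha$, with all distances multiplied by $\alpha$. We write $c\cdot\cT$ for a tree $\cT$ with distances multiplied by $c$.

The tree $\cT_\alpha$ carries a probability measure $\mu_\alpha$ which has full support and gives all its mass to the leaves. Draw an i.i.d.\ sequence of leaves from $\mu_\alpha$, and let $\cT_{\alpha,p}$ be the subtree spanned by the root and the first $p$ of them. Aldous \cite{Ald1,Ald3} generated the sequence $(\cT_{2,p},p\ge1)$ by cutting $\R_+$ at the points of a Poisson process and attaching each piece at a uniform point of the tree formed by the earlier ones. Goldschmidt and Haas \cite{GH} extended this to all $\alpha$, by means of two algorithms in which pieces may also be attached at existing branch-points.

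Their proof has four parts. An induction on $p$ shows that the edge-lengths, together with certain vertex weights, are given by a Dirichlet vector. An averaging argument shows that the two algorithms agree. A moment computation matches the lengths with the density of $\cT_{\alpha,p}$ found in \cite[Theorem 3.3.3]{DLG02}. Finally, the shapes are identified through Marchal's algorithm \cite{Mar}. Later work approaches gluing constructions of this kind through scaling limits of Marchal's algorithm, using urns or preferential attachment trees \cite{GHS,Sen}. Rembart and Winkel \cite{RW} have interpreted the vertex weights as lengths, and Goldschmidt and Hill \cite{GHi} have found a different line-breaking construction, driven by a measure-changed subordinator.

Here we replace the four parts by one computation. Let $G$ be an independent $\Gam(p-1/\alpha)$ variable. We show that, after multiplication by $G^{1-1/\alpha}$, the tree $\cT_{\alpha,p}$ and the output of either algorithm all become the same Galton--Watson tree with exponential edge-lengths, conditioned to have $p$ leaves. For $\cT_{\alpha,p}$, this restates the description of a L\'evy tree sampled at Poisson points \cite[Theorem 3.2.1]{DLG02}. That description is the only substantial result we import, and it is the one from which the density used in \cite{GH} was derived. For the algorithms, we write down the probability of the unique history leading to a given labelled tree. We never need the joint law of the lengths and weights, a stable density, Marchal's algorithm or an urn limit theorem.

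Several of the ingredients are borrowed. Multiplying by a power of a Gamma variable and cancelling it afterwards is a standard device, and is used for another purpose in \cite[Proposition 4.2]{GH}. The telescoping product in Proposition~\ref{prop:walk} is the cancellation that makes the chain time-homogeneous in \cite[Lemma 1.1]{GH}. For $\alpha=2$, the direct calculation of the density of the glued tree is due to Aldous \cite{Ald3}. Our contribution is to view the rescaled chain as a biased random walk, which makes such a calculation just as direct for every $\alpha$.

Section~\ref{sec:main} states the theorem. Section~\ref{sec:DR} contains the facts about Gamma variables that we need, and Section~\ref{sec:proof} contains the proof. Section~\ref{sec:comp}, which the proof does not use, records some consequences.

\section{Main result}\label{sec:main}

We write $\Gam(c)$ for the law with density proportional to $x^{c-1}e^{-x}$ on $(0,\infty)$. By convention, $\Gam(0)$ is the point mass at $0$ and $\Bet(1,0)$ is the point mass at $1$. Throughout, $\alpha\in(1,2]$ and
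\[
\eta=1-\frac1\alpha,\qquad \gamma=\frac1{\alpha-1},\qquad a_p=\frac{p\alpha-1}{\alpha-1}.
\]
Thus $a_1=1$, $a_{p+1}=a_p+1+\gamma$ and $\eta a_p=p-1/\alpha$.

\subsection{The Mittag-Leffler Markov chain}

Let $\sigma>0$ be a random variable with $\E[e^{-z\sigma}]=\exp(-z^\eta)$ for $z\ge0$. For $\theta>0$, the generalized Mittag-Leffler law $\mathrm{ML}(\eta,\theta)$ is the law of $\sigma^{-\eta}$ under the probability measure biased by $\sigma^{-\theta}$; see \cite{Pit}. The construction is driven by the Markov chain $(M_p,p\ge1)$ such that, for every $p$,
\begin{equation}\label{eq:chain}
M_p\sim\mathrm{ML}(\eta,p-1/\alpha),\qquad
\beta_p:=\frac{M_p}{M_{p+1}}\sim\Bet(a_p+1,\gamma)\ \text{ independently of }M_{p+1}.
\end{equation}
(Its existence is checked in Section~\ref{sec:exist}.) The Markov property is preserved by time reversal, so $\beta_1,\dots,\beta_{p-1},M_p$ are independent.

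\subsection{Line-breaking construction}

A \emph{shape} with $p$ leaves is a finite unordered rooted tree $\rt$ in which the root has one child, the leaves are labelled $1,\dots,p$, and every other vertex $v$ has $k_v\ge2$ children. These other vertices are the \emph{branch-points}. Sums and products over $v$ or $w$ always run over branch-points. By induction on $p$,
\begin{equation}\label{eq:count}
\sum_v(k_v-1)=p-1.
\end{equation}
A \emph{tree with edge-lengths} is a pair $(\rt,\ell)$ with $\ell\in(0,\infty)^{E(\rt)}$, where $E(\rt)$ is the edge set of $\rt$. We also regard it as an $\R$-tree. The leaves of $\cT_{\alpha,p}$ are labelled in the order in which they were sampled.

Let $B_2,B_3,\dots$ be i.i.d.\ $\Bet(1,\gamma-1)$ variables, independent of the chain. Split each increment of the chain into a \emph{length} $A_i$ and a \emph{deposit} $D_i$:
\[
A_1=M_1,\qquad A_i=(M_i-M_{i-1})B_i,\qquad D_i=(M_i-M_{i-1})(1-B_i),\qquad i\ge2 .
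\]
Given these variables, the two algorithms of \cite{GH} run as follows.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textsc{Line-breaking constructions (I) and (II)}
\begin{itemize}
\item The tree $\cT_1$ is a segment of length $A_1$, from the root to leaf $1$.
\item At step $i\ge2$, give each branch-point $v$ of $\cT_{i-1}$ a weight $W_v$.

In version (I), with numbers of children counted in $\cT_{i-1}$,
\[
W_v=(D_2+\dots+D_{i-1})\,\frac{k_v-\alpha}{\sum_w(k_w-\alpha)}.
\]
In version (II), $W_v$ is the sum of the $D_j$ over the steps $j<i$ at which a segment was glued at $v$.
\item Draw a point of $\cT_{i-1}$ from the probability measure
\[
\frac1{M_{i-1}}\Big(\text{length measure}+\sum_vW_v\,\delta_v\Big).
\]
To obtain $\cT_i$, glue at this point a segment of length $A_i$, whose free end is leaf $i$.
\end{itemize}
\end{minipage}}
\end{center}

In both versions the weights add up to $M_{i-1}$ minus the total length of $\cT_{i-1}$. For $\alpha=2$, all weights are taken to be $0$. The rule in (I) is written in \cite{GH} in terms of the degree $d=k_v+1$, for which $k_v-\alpha=d-1-\alpha$.

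\begin{thm}[Goldschmidt and Haas {\cite[Theorem 1.5]{GH}}]\label{thm:main}
Let $\alpha\in(1,2]$. In each of the versions \textup{(I)} and \textup{(II)}, the sequence $(\cT_p,p\ge1)$ has the law of $(\cT_{\alpha,p},p\ge1)$, and the completion of $\bigcup_{p\ge1}\cT_p$ has the law of $\cT_\alpha$.
\end{thm}

\section{Distributional relationships}\label{sec:DR}

Fix $p\ge1$, and let $G\sim\Gam(p-1/\alpha)$ be independent of everything else. The symbol $\propto$ means equality up to a positive factor depending only on $\alpha$ and $p$.

\subsection{Gamma variables}

The two lemmas below are standard.

\begin{lem}\label{lem:G}
\textup{(i)} We have $G^\eta M_p\sim\Gam(a_p)$.

\textup{(ii)} If $\cT$ is a random tree with edge-lengths, independent of $G$, then the law of $G^\eta\cdot\cT$ determines the law of $\cT$.
\end{lem}

\begin{proof}
Put $\theta=p-1/\alpha=\eta a_p$.

(i) For measurable $f\ge0$, the substitutions $r=\sigma z$ and $s=z^\eta$ give
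\begin{align*}
\E[f(G^\eta M_p)]&\propto\E\Big[\sigma^{-\theta}\int_0^\infty f\big((r/\sigma)^\eta\big)\,r^{\theta-1}e^{-r}\,\dd r\Big]\\
&=\int_0^\infty f(z^\eta)\,z^{\theta-1}e^{-z^\eta}\,\dd z\ \propto\int_0^\infty f(s)\,s^{a_p-1}e^{-s}\,\dd s.
\end{align*}

(ii) On the event that $\cT$ has a given shape, consider the Fourier transform of $(\log\ell_e)_e$ at the point $(s_e)_e$. Scaling the tree by $G^\eta$ multiplies this transform by $\Gamma(\theta+\mathrm{i}\eta\sum_es_e)/\Gamma(\theta)$, which never vanishes.
\end{proof}

\begin{lem}\label{lem:prod}
Let $Z_1\le\dots\le Z_n$ be the successive partial sums of independent Gamma variables, with $Z_j\sim\Gam(c_j)$. Then
\[
\E[Z_1\cdots Z_n]=\prod_{j=1}^n(c_j+j-1).
\]
\end{lem}

\begin{proof}
If $c_1=0$, both sides vanish. Otherwise $\E[Z_1]=c_1$, and biasing by $Z_1$ turns the first summand into a $\Gam(c_1+1)$ variable without affecting the others. This adds $1$ to each of $c_2,\dots,c_n$, and we conclude by induction on $n$.
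\end{proof}

\subsection{The chain as a biased random walk}

Let $X_1,\dots,X_p\sim\Gam(1)$ and $Y_2,\dots,Y_p\sim\Gam(\gamma-1)$ be independent, and put
\[
S_i=(X_1+\dots+X_i)+(Y_2+\dots+Y_i).
\]
Write $X=(X_i)_{i\le p}$, and define the vectors $Y$, $A$ and $D$ similarly.

\begin{prop}\label{prop:walk}
For measurable $f\ge0$,
\[
\E[f(G^\eta A,G^\eta D)]\propto\E[S_1\cdots S_{p-1}\,f(X,Y)].
\]
\end{prop}

\begin{proof}
The vector $G^\eta(M_1,\dots,M_p)$ has a $\Gam(a_p)$ last coordinate, by Lemma~\ref{lem:G}(i). Its other coordinates are obtained by multiplying successively by the independent variables $\beta_{p-1},\dots,\beta_1$. Since $a_i+\gamma=a_{i+1}-1$ and $a_1=1$, its density on $\{0<s_1<\dots<s_p\}$ is proportional to
\[
s_p^{a_p-1}e^{-s_p}\prod_{i=1}^{p-1}\frac{s_i^{a_i}\,(s_{i+1}-s_i)^{\gamma-1}}{s_{i+1}^{a_{i+1}-1}}
=s_1\cdots s_{p-1}\times e^{-s_p}\prod_{i=1}^{p-1}(s_{i+1}-s_i)^{\gamma-1}.
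\]
Up to a constant, the right-hand side is $s_1\cdots s_{p-1}$ times the density of $(S_1,\dots,S_p)$. It remains to split the increments. The ratios $X_i/(X_i+Y_i)$, $2\le i\le p$, are i.i.d.\ $\Bet(1,\gamma-1)$ and independent of $(S_1,\dots,S_p)$, so they play the role of the $B_i$.
\end{proof}

\section{Edge-lengths and shapes}\label{sec:proof}

For a shape $\rt$, set
\[
\kappa(\rt)=\prod_v\ \prod_{k=2}^{k_v-1}\frac{k-\alpha}{\alpha-1},
\]
where empty products equal $1$. Let $\mathbf Q_p$ be the following law on trees with $p$ leaves: the shape is $\rt$ with probability proportional to $\kappa(\rt)$ and, given the shape, the edge-lengths are i.i.d.\ exponential with mean $1$. We shall show that $G^\eta\cdot\cT_{\alpha,p}$ and $G^\eta\cdot\cT_p$ both have law $\mathbf Q_p$.

\subsection{The marginals of the stable tree}

Let $\mathbf N$ be the excursion measure of the L\'evy tree with branching mechanism $\psi(\lambda)=\lambda^\alpha$, with distances multiplied by $\alpha$. The stable tree is defined from $\mathbf N$ by scaling \cite[Section 3.3]{DLG02}: under $\mathbf N$, the total mass is distributed according to a multiple of $r^{-1-1/\alpha}\,\dd r$ and, given that it equals $r$, the measured tree has the law of $(r^\eta\cdot\cT_\alpha,\,r\mu_\alpha)$.

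We use Theorem 3.2.1 of \cite{DLG02} with marks of rate $1$. The lifetimes there have rate $\psi'(\psi^{-1}(1))=\alpha$, which becomes $1$ in our normalization.

\begin{thm}[Duquesne and Le Gall]\label{thm:DLG}
Under $\mathbf N$, mark the tree by a Poisson process whose intensity is the mass measure, and condition on there being at least one mark. The plane tree spanned by the root and the marks is the family tree of a Galton--Watson process with one ancestor, i.i.d.\ exponential lifetimes of mean $1$, and offspring law $\xi$ given by
\[
\sum_{k\ge0}\xi(k)s^k=s+\frac{(1-s)^\alpha}{\alpha}.
\]
Its leaves are the marks.
\end{thm}

\begin{prop}\label{prop:stable}
The tree $G^\eta\cdot\cT_{\alpha,p}$ has law $\mathbf Q_p$.
\end{prop}

\begin{proof}
Condition on there being exactly $p$ marks, and label them in uniform random order. The total mass then has density proportional to $r^{-1-1/\alpha}\,r^pe^{-r}$, which is that of $G$. Given the tree, the marks are i.i.d.\ samples from the normalized mass measure. Hence they span a copy of $G^\eta\cdot\cT_{\alpha,p}$.

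By Theorem~\ref{thm:DLG}, the edge-lengths of this tree are i.i.d.\ exponential given its shape. A shape $\rt$ has $\prod_vk_v!$ plane orderings, so its probability is proportional to $\xi(0)^p\prod_vk_v!\,\xi(k_v)$. Differentiating the generating function, we find
\[
n!\,\xi(n)=(\alpha-1)\prod_{k=2}^{n-1}(k-\alpha)=(\alpha-1)^{n-1}\prod_{k=2}^{n-1}\frac{k-\alpha}{\alpha-1},\qquad n\ge2.
\]
By (\ref{eq:count}), the probability of $\rt$ is therefore proportional to $\kappa(\rt)$.
\end{proof}

\subsection{The law of the line-breaking tree}

\begin{prop}\label{prop:LB}
In both versions of the construction, $G^\eta\cdot\cT_p$ has law $\mathbf Q_p$.
\end{prop}

\begin{proof}
Fix a shape $\rt$ with $p$ leaves, and a measurable function $F\ge0$ of trees with edge-lengths which vanishes unless the shape is $\rt$. Write $\E_{X,Y}$ for the conditional expectation when the algorithm is run with $(X,Y)$ in place of $(A,D)$, and hence with $S_i$ in place of $M_i$. Scaling all the lengths and deposits by a common factor scales the output by that factor. So Proposition~\ref{prop:walk} gives
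\begin{equation}\label{eq:bias}
\E[F(G^\eta\cdot\cT_p)]\propto\E\big[S_1\cdots S_{p-1}\,\E_{X,Y}[F(\cT_p)]\big].
\end{equation}

\emph{The history of $\rt$.} Let $\pi_i$ be the path in $\rt$ from leaf $i$ to the subtree spanned by the root and the leaves $1,\dots,i-1$, and let $v(i)$ be the vertex at which it meets that subtree. The paths $\pi_1,\dots,\pi_p$ partition the edges. Each branch-point $v$ is interior to exactly one of them, and equals $v(i)$ for exactly $k_v-1$ steps $i$. Call the first of these an \emph{edge step} and the other $k_v-2$ \emph{vertex steps}. Up to a null event, the algorithm produces the shape $\rt$ if and only if the following hold.
\begin{itemize}
\item At each edge step $i$, the gluing point lies on the $j$th segment, where $\pi_j$ is the path to which $v(i)$ is interior. The points so created on each segment lie in the order prescribed by $\rt$.
\item At each vertex step $i$, the gluing point is the one already created for $v(i)$.
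\end{itemize}
If $\pi_j$ has $n_j$ interior vertices, the only freedom is thus in the positions
\[
0<u_{j,1}<\dots<u_{j,n_j}<X_j,\qquad 1\le j\le p,
\]
of the branch-points along the segments. Denote this set of positions $u$ by $\Delta(X)$. The edge-lengths $\ell(X,u)$ are the gaps into which the positions cut the intervals $[0,X_j]$.

Along this history, an edge step $i$ contributes a factor $\dd u/S_{i-1}$. A vertex step $i$ contributes $\omega_i/S_{i-1}$, where $\omega_i$ is the weight of $v(i)$ at that step. In both versions, $\omega_i$ is a function of $\rt$ and $Y$ alone. The denominators multiply to $S_1\cdots S_{p-1}$, so
\[
S_1\cdots S_{p-1}\,\E_{X,Y}[F(\cT_p)]=\Omega\int_{\Delta(X)}F(\rt,\ell(X,u))\,\dd u,
\qquad\text{where }\Omega=\prod_{i\text{ vertex step}}\omega_i .
\]
The vector $X$ is independent of $\Omega$ and has density $e^{-\sum_jx_j}$. The map $(x,u)\mapsto\ell(x,u)$ is a bijection from $\{(x,u):u\in\Delta(x)\}$ onto $(0,\infty)^{E(\rt)}$ with Jacobian $1$, and $\sum_jx_j=\sum_e\ell_e$. Therefore (\ref{eq:bias}) becomes
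\[
\E[F(G^\eta\cdot\cT_p)]\propto\E[\Omega]\int_{(0,\infty)^{E(\rt)}}F(\rt,\ell)\,e^{-\sum_e\ell_e}\,\dd\ell .
\]
It remains to check that $\E[\Omega]=\kappa(\rt)$. For $\alpha=2$, both sides are $1$ if $\rt$ is binary and $0$ otherwise. So let $\alpha<2$, and note that $(k-\alpha)/(\alpha-1)=(k-1)\gamma-1$.

\emph{Version \textup{(II)}.} The weights used at the $k_v-2$ vertex steps at $v$ are the successive partial sums of the $Y_i$ with $v(i)=v$. By Lemma~\ref{lem:prod} with $c_j=j(\gamma-1)$, their product has mean
\[
\prod_{j=1}^{k_v-2}(j\gamma-1)=\prod_{k=2}^{k_v-1}\frac{k-\alpha}{\alpha-1}.
\]
Different branch-points involve disjoint sets of the $Y_i$, so $\E[\Omega]=\kappa(\rt)$.

\emph{Version \textup{(I)}.} Suppose that the $j$th vertex step is step $i$. The total weight at this step is $Z_j=Y_2+\dots+Y_{i-1}\sim\Gam(c_j)$, with $c_j=(i-2)(\gamma-1)$. The tree $\cT_{i-1}$ has $(i-2)-(j-1)$ branch-points, so in this tree, by (\ref{eq:count}),
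\[
\sum_w\frac{k_w-\alpha}{\alpha-1}=(i-2)\gamma-(i-2)+(j-1)=c_j+j-1 .
\]
Hence, if $v(i)$ has $k$ children in $\cT_{i-1}$,
\[
\omega_i=\frac{Z_j}{c_j+j-1}\cdot\frac{k-\alpha}{\alpha-1}.
\]
The product of the first factors has mean $1$, by Lemma~\ref{lem:prod}. The product of the second factors is $\kappa(\rt)$, because at each $v$ the number $k$ runs through $2,\dots,k_v-1$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:stable} and~\ref{prop:LB} and Lemma~\ref{lem:G}(ii), the leaf-labelled trees $\cT_p$ and $\cT_{\alpha,p}$ have the same law for every $p$. In both sequences, the $i$th tree, for $i\le p$, is the subtree of the $p$th spanned by the root and the leaves $1,\dots,i$. So the two nested sequences have the same law.

Since $\cT_\alpha$ is compact and $\mu_\alpha$ has full support, $\cT_{\alpha,p}\to\cT_\alpha$ almost surely for the Hausdorff distance. It follows that the nested sequence $(\cT_p)$ is also almost surely Cauchy for the Hausdorff distance. The completion of its union is then compact and is the Gromov--Hausdorff limit of $\cT_p$, so it has the law of $\cT_\alpha$.
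\end{proof}

\section{Complements and connections}\label{sec:comp}

\subsection{Marchal's algorithm and the edge-lengths}

Two intermediate steps of the proof in \cite{GH} now appear as consequences. Lemma~\ref{lem:prod}, with $c_j=1+(j-1)\gamma$, gives $\E[S_1\cdots S_{p-1}]=a_1\cdots a_{p-1}$. This identifies the constant in (\ref{eq:bias}), so the shape $T_p$ of $\cT_p$ satisfies
\[
\Prob(T_p=\rt)=\frac{\kappa(\rt)}{a_1\cdots a_{p-1}}.
\]
Take the ratio of this formula at $p+1$ and at $p$. Given $T_1,\dots,T_p$, leaf $p+1$ is attached to a given edge with probability $(\alpha-1)/(p\alpha-1)$, and to a given branch-point with $k$ children with probability $(k-\alpha)/(p\alpha-1)$. This is Marchal's algorithm \cite{Mar}.

Next, suppose that $\rt$ has $n$ edges. Let $M_p$, $B\sim\Bet(n,a_p-n)$ and $U$ be independent, with $U$ uniform on the simplex $\{u\in\R_+^n:\sum_i u_i=1\}$. As $G^\eta M_p\sim\Gam(a_p)$, the vector $G^\eta M_pB\cdot U$ has i.i.d.\ exponential coordinates. By Proposition~\ref{prop:stable} and Lemma~\ref{lem:G}(ii), the edge-lengths of $\cT_{\alpha,p}$, given that its shape is $\rt$, have the law of $M_pB\cdot U$. This is \cite[Proposition 1.6(i)]{GH}.

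\subsection{Existence of the chain}\label{sec:exist}

By Kolmogorov's extension theorem, a chain satisfying (\ref{eq:chain}) exists provided that $\beta_pM_{p+1}$ has the law of $M_p$ when the two factors are independent and have the stated laws. Lemma~\ref{lem:G}(i) uses only the law of $M_p$, and shows that for purely imaginary $s$,
\[
\E[M_p^s]=\frac{\Gamma(a_p+s)\,\Gamma(\eta a_p)}{\Gamma(a_p)\,\Gamma(\eta a_p+\eta s)} .
\]
Since $\eta a_{p+1}=\eta a_p+1$, we obtain, as required,
\[
\E[\beta_p^s]\,\E[M_{p+1}^s]=\frac{\Gamma(a_p+1+s)\,\Gamma(\eta a_p+1)}{\Gamma(a_p+1)\,\Gamma(\eta a_p+1+\eta s)}=\E[M_p^s].
\]

\end{document}
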